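\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\gen}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Nonprincipal solutions of least growth]{Nonprincipal solutions of least growth for Sturm--Liouville operators with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34B24, 30D15. Secondary: 34B20, 34L40, 47B10.}
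\keywords{Sturm--Liouville operators, nonprincipal solutions, characteristic functions, norming constants.}

\begin{abstract}
We determine the least order of growth, in the spectral parameter, of an entire nonprincipal solution of a Sturm--Liouville equation at an endpoint with discrete spectrum. It is the larger of the exponent of convergence $\kappa$ of the eigenvalues and an explicit exponent computed from two solutions at a single energy, and a Mittag-Leffler series attains it. This settles a problem of Fucci, Piorkowski and Stanfill. A nonprincipal solution of order $\kappa$ need not exist: for smooth confining potentials the least order takes every value in $[\kappa,\infty]$.

We deduce their limit formula for a characteristic function of minimal order with an optimal nonprincipal solution and without semiboundedness. The underlying asymptotics and growth estimates need no Schatten class assumption. They also give the least type when the least order exceeds $\kappa$.
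\end{abstract}

\maketitle

\section{Introduction}

This paper asks how fast a solution of a singular Sturm--Liouville equation $\tau y=zy$ must grow in $z$ if it is to be entire and nonprincipal at an endpoint. Fucci, Piorkowski and Stanfill \cite[Thm.~1.7]{FPS} recently proved that the Friedrichs realization of a semibounded expression on $(a,b)$ with Schatten class resolvent has a characteristic function of minimal order of the form
\[
\lim_{x\uparrow b}\frac{\varphi_a(z,x)}{\theta_b(z,x)}.
\]
Here $\varphi_a$ is principal at $a$ and has the least possible order. For the nonprincipal solution $\theta_b$ their construction gives no growth bound, and they ask for one that makes $\theta_b$ of minimal order as well \cite[Open Problem~3.8]{FPS}.

We show that this is impossible in general, compute the least order that is possible, and construct a solution attaining it. We also remove semiboundedness from their theorem. The main step is a two-sided estimate for the norming constants (Proposition~\ref{prop:norming}), obtained by applying Harnack's inequality to the generalized Fourier transforms of functions supported near the endpoint.

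\subsection{Motivation via characteristic functions and Weyl functions}
A characteristic function of an operator with discrete spectrum is an entire function of finite order whose zeros are the eigenvalues, with multiplicity. Its order is at least the exponent of convergence $\kappa$. When equality holds, it represents the spectral $\zeta$-function by a contour integral for all $\operatorname{Re}s>\kappa$ \cite[Thm.~1.3]{FPS}. For the related modified Fredholm determinants, see \cite{GK}.

The growth of the second solution matters in inverse spectral theory. A singular Weyl function is built from an entire fundamental system, and the local Borg--Marchenko theorems in \cite[Sect.~7]{KST} and \cite[Sect.~4]{ET} require both members of the system to be of finite order.

For Schr\"odinger operators, Kostenko, Sakhnovich and Teschl \cite[Sect.~2]{KST} showed that such a system, with no growth bound, exists precisely when the spectrum near the endpoint is discrete. In \cite[Sect.~6]{KST} they control its growth under assumptions on the eigenvalues. Eckhardt and Teschl \cite[Sect.~3]{ET} constructed a principal solution of order $\kappa$ and left open whether a second solution of that order exists. Using H\"ormander's corona theorem, they reformulated the question, up to an $\eps$ in the order, as a lower bound for the principal solution. They obtained order $\kappa+\eps$ when the Dirichlet and Neumann eigenvalues are polynomially separated. Finally, \cite[Prop.~3.9]{FPS} gives order $1/2$ at endpoints with finite regularization index in the sense of \cite{PS}.

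\subsection{Summary of the main results}

\begin{hypothesis}\label{hyp:main}
The expression $\tau$ satisfies Hypothesis~\ref{hyp:coeff}, and $T$ is a self-adjoint realization of $\tau$ with separated boundary conditions and discrete spectrum. We fix $c\in(a,b)$ and let $T_a$, $T_b$ be the restrictions of $T$ to $(a,c)$, $(c,b)$ with a Dirichlet condition at $c$. The spectral parameter is shifted so that $T_a$ and $T_b$ are invertible.
\end{hypothesis}

Let $\kappa,\kappa_a,\kappa_b$ be the exponents of convergence of the spectra of $T,T_a,T_b$, and let $\mu_1,\mu_2,\dots$ be the eigenvalues of $T_b$, ordered by modulus. If $\kappa_b<\infty$, then $\gen_b$ denotes the least integer with $\sum_j|\mu_j|^{-\gen_b-1}<\infty$. Statements that involve only the endpoint $b$ use only the assumptions on $T_b$.

We call a nontrivial solution \emph{principal} at $b$ if it is square integrable near $b$ and satisfies the boundary condition of $T$ there, if any. Otherwise it is \emph{nonprincipal}. For the Friedrichs realization these are the classical notions. An \emph{entire} solution has Cauchy data that are entire in $z$ and real for real $z$. It is called (non)principal if it is so for every $z\in\C$.

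Let $u,v$ be the solutions of $\tau y=0$ such that $u$ is principal at $b$, $u(c)=1$, $v(c)=0$ and $v^{[1]}(c)=1$. Put
\begin{equation}\label{eq:UV}
U(x)=\int_x^b u^2r\,dt,\qquad V(x)=\int_c^x v^2r\,dt,\qquad N(x)=\ln\frac{U(c)}{U(x)},\qquad \omega=\sqrt{UV}.
\end{equation}
As $x\uparrow b$ we have $N\to\infty$ and $\omega\to0$. The new exponents are
\begin{equation}\label{eq:sigma}
\sigma_b=\limsup_{x\uparrow b}\frac{\ln N(x)}{\ln(1/\omega(x))},\qquad \rho_b=\max\{\kappa_b,\sigma_b\}.
\end{equation}

At an oscillatory endpoint, quotients of values of solutions can have infinitely many poles. We therefore work with two boundary functionals, in either of two settings.
\begin{itemize}
\item[(G)] In the \emph{general} setting, which is always available,
\[
\Gamma_xy=W(u,y)(x),\qquad \Gamma'_xy=W(y,v)(x).
\]
\item[(F)] In the \emph{Friedrichs} setting, $T_b$ is a Friedrichs realization, shifted so that $T_b>0$, and
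\[
\Gamma_xy=y(x)/v(x),\qquad \Gamma'_xy=y(x)/u(x).
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:main} and $\kappa<\infty$. There are an entire solution $\varphi_a$, principal at $a$ and of order $\kappa_a$, and an entire solution $\theta_b$, nonprincipal at $b$, with the following properties in either setting.

\noindent $(i)$ The order of $\theta_b$ is $\rho_b$, and every entire solution that is nonprincipal at $b$ has order at least $\rho_b$. In particular, one of order $\kappa_b$ exists if and only if $\sigma_b\le\kappa_b$.

\noindent $(ii)$ If $z_j,w_j\in\C$ satisfy $\sum_{j=1}^nz_j^\ell=\sum_{j=1}^nw_j^\ell$ for $\ell=1,\dots,\gen_b$, then
\[
\lim_{x\uparrow b}\prod_{j=1}^n\frac{\Gamma_x\theta_b(z_j)}{\Gamma_x\theta_b(w_j)}=1.
\]

\noindent $(iii)$ The limit
\[
F(z)=\lim_{x\uparrow b}\frac{\Gamma_x\varphi_a(z)}{\Gamma_x\theta_b(z)},\qquad z\in\C,
\]
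exists and is a characteristic function of $T$ of minimal order $\kappa=\max\{\kappa_a,\kappa_b\}$.
\end{theorem}

In setting (F) the factors $v(x)$ cancel, and $(ii)$ and $(iii)$ become the two formulas of \cite[Thm.~1.7]{FPS}. Part $(i)$ shows that $\rho_b$ depends neither on $c$ nor on the shift.

For semibounded problems the formula simplifies. Let $\lambda_1(x,b)$ be the lowest Friedrichs eigenvalue on $(x,b)$. For a potential $q\ge0$ on $[0,\infty)$, extended by $1$ to $(-\infty,0)$, Otelbaev's function is $q^*=d^{-2}$, where $d(x)>0$ is defined by
\[
d(x)\int_{x-d(x)}^{x+d(x)}q(t)\,dt=1.
\]

\begin{theorem}\label{thm:semibounded}
In setting \textup{(F)},
\begin{equation}\label{eq:rhoF}
\rho_b=\max\Big\{\frac12,\ \limsup_{x\uparrow b}\frac{\ln N(x)}{\ln\lambda_1(x,b)}\Big\}.
\end{equation}
If $\tau=-\frac{d^2}{dx^2}+q$ on $(0,\infty)$ has discrete spectrum and $0\le q\in L^1_{loc}([0,\infty))$, then
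\begin{equation}\label{eq:rhoS}
\rho_\infty=\max\Big\{\frac12,\ \limsup_{x\to\infty}\frac{\ln\int_0^x\sqrt{q^*(t)}\,dt}{\ln q^*(x)}\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:pairs}
Consider $-\frac{d^2}{dx^2}+q$ on $(0,\infty)$.

\noindent $(i)$ If $q_0\le q\le C_0q_0$ for a constant $C_0$ and a nondecreasing function $q_0\ge1$ tending to $\infty$, then $\rho_\infty=\kappa_\infty$.

\noindent $(ii)$ For all $\kappa_0\in[\frac12,\infty)$ and $\rho_0\in[\kappa_0,\infty]$ there is a smooth positive $q$ tending to $\infty$ with $\kappa_\infty=\kappa_0$ and $\rho_\infty=\rho_0$.
\end{theorem}

Theorem~\ref{thm:main} rests on two results that need no Schatten class assumption. Let $T_x$ be the realization on $(c,x)$ with $y(c)=0=\Gamma_xy$. Let $T'_x$ be the realization on $(x,b)$ with $\Gamma'_xy=0$ and the condition of $T$ at $b$, and set
\[
\Lambda(x)=\min\{|\lambda|:\lambda\in\spec T'_x\}.
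\]
In setting (F), $\Lambda(x)=\lambda_1(x,b)$.

Call $h\colon[1,\infty)\to(0,\infty)$ a \emph{scale} if it is nondecreasing and $\int_1^Rh(t)\,dt/t=O(h(R))$. Examples are $R^\rho$, $R\ln(eR)$ and $e^R$. Let $\cA_h$ be the class of entire solutions $y$ with $\cM_y(R)=O(h(CR))$ for some $C$, where
\[
\cM_y(R)=\ln\max_{|z|\le R}\big(|y(z,c)|+|y^{[1]}(z,c)|\big).
\]

\begin{theorem}\label{thm:growth}
Assume Hypothesis~\ref{hyp:main}, in either setting. Let $\varphi_b$ be any entire principal solution at $b$ with $\varphi_b(0,c)=1$. Let $\theta_b$ be the series \eqref{eq:theta} built from it with a parameter $\nu>0$; it satisfies $W(\varphi_b,\theta_b)=1$.

\noindent $(i)$ If $h$ is a scale and $\varphi_b\in\cA_h$, then the following are equivalent:
\begin{itemize}
\item[(a)] some $\theta\in\cA_h$ satisfies $W(\varphi_b,\theta)=1$;
\item[(b)] $\theta_b\in\cA_h$;
\item[(c)] $N(x)=O\big(h(C\Lambda(x))\big)$ as $x\uparrow b$, for some $C$.
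\end{itemize}

\noindent $(ii)$ If $\cM_{\varphi_b}(R)=o(R^\rho)$, then
\[
\min_{W(\varphi_b,\theta)=1}\ \limsup_{R\to\infty}\frac{\cM_\theta(R)}{R^\rho}=\limsup_{x\uparrow b}\frac{N(x)}{\Lambda(x)^\rho},
\]
where $\theta$ ranges over entire solutions. The minimum is attained by $\theta_b$ with $\nu=\rho$.
\end{theorem}

If $\varphi_b$ itself has finite positive type of order $\rho$, then part $(i)$ decides whether the least type of $\theta$ is finite. We do not compute its value in that case.

For the second result, choose a nondecreasing function $\gen\colon(0,\infty)\to\N_0$, continuous at each $|\mu_j|$, such that $\sum_j(R/|\mu_j|)^{\gen(|\mu_j|)+1}<\infty$ for all $R>0$. Any such step function with $\gen(|\mu_j|)\ge j$ will do. When $\kappa_b<\infty$ we take $\gen\equiv\gen_b$. With the elementary factors $E(w,k)=(1-w)\exp\sum_{\ell=1}^kw^\ell/\ell$, put
\begin{equation}\label{eq:AQ}
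A(z)=\prod_{j}E\Big(\frac z{\mu_j},\gen(|\mu_j|)\Big),\qquad
Q(z,x)=\sum_{\lambda\in\spec T_x}\ \sum_{\ell=1}^{\gen(|\lambda|)}\frac1\ell\Big(\frac z\lambda\Big)^\ell.
\end{equation}

\begin{theorem}\label{thm:asym}
Assume Hypothesis~\ref{hyp:main}, in either setting, and let $\varphi_b$ be the entire principal solution with $\varphi_b(z,c)=A(z)$. For every $z\in\C$ and every solution $y$ of $\tau y=zy$,
\begin{equation}\label{eq:asym}
\lim_{x\uparrow b}e^{Q(z,x)}\,\Gamma_xy=W(\varphi_b(z),y),\qquad
\lim_{x\uparrow b}e^{-Q(z,x)}\,\Gamma'_x\varphi_b(z)=1.
\end{equation}
\end{theorem}

In setting (F) with $\kappa_b<\infty$, the coefficients of $Q$ are given by the partial $\zeta$-values of \cite{FPS}, and \eqref{eq:asym} is \cite[Thm.~1.8]{FPS}.

\begin{remark}
Write the equation as a canonical system with diagonal entries $u^2r$ and $v^2r$. In the limit point case, a theorem of Romanov and Woracek \cite[Sect.~1]{RW} then says that, for $\rho>1$, $\sum_j|\mu_j|^{-\rho}<\infty$ if and only if $\int\omega^\rho\,dN<\infty$. By contrast, $\sigma_b$ is the infimum of those $\rho$ for which $\omega^\rho N$ is bounded. Thus $\kappa_b$ measures how often $\omega$ is large, while $\sigma_b$ measures how late it can be large. The quantities \eqref{eq:UV} were suggested by \cite{RW}, but our proofs do not use that theorem.
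\end{remark}

\subsection{Notation}
\begin{itemize}
\item $y^{[1]}=py'$ and $W(f,g)=fg^{[1]}-f^{[1]}g$, so that $W(u,v)=1$. We abbreviate $y(z,\cdot)$ to $y(z)$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2((c,b);r\,dx)$. Functions on subintervals are extended by zero.
\item $n(t)=\#\{j:|\mu_j|\le t\}$.
\item The order of an entire solution $y$ is $\limsup_{R\to\infty}\ln\cM_y(R)/\ln R$. For $\rho\ge\frac12$, it is at most $\rho$ exactly when $y(\cdot,x)$ has order at most $\rho$ for every $x$. This follows from (S1) below and the fact that an entire quotient of functions of order at most $\rho$ has order at most $\rho$.
\item $C$ denotes positive constants that do not depend on $R$, $x$, $z$ or $j$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.
\end{itemize}

\subsection{Outline of paper}
\begin{itemize}
\item Section~\ref{sec:back} collects standard facts and studies the truncated operators.
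\item Section~\ref{sec:constr} proves Theorems~\ref{thm:asym}, \ref{thm:growth} and \ref{thm:main}, in this order.
\item Section~\ref{sec:appl} proves Theorem~\ref{thm:semibounded}.
\item Section~\ref{sec:ex} treats examples and proves Theorem~\ref{thm:pairs}.
\item Appendix~\ref{sec:app} contains the estimate for entire functions used in Section~\ref{sec:constr}.
\end{itemize}

\section{Background on singular Sturm--Liouville operators}\label{sec:back}

\begin{hypothesis}\label{hyp:coeff}
We have $\tau=\frac1r\big[-\frac d{dx}p\frac d{dx}+q\big]$ on $(a,b)\subseteq\R$, where $p,q,r$ are real and measurable, $p,r>0$ a.e., and $1/p,q,r\in L^1_{loc}((a,b))$.
\end{hypothesis}

We use the following standard facts; see \cite{Ze}, and \cite{NZ} for (S4).
\begin{itemize}
\item[(S1)] If the Cauchy data of a solution at one point do not depend on $z$, then its Cauchy data at any point are entire of order at most $1/2$. We write $s(z,x)$ for the solution with $s(z,c)=0$ and $s^{[1]}(z,c)=1$.
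\item[(S2)] A regular problem with real separated boundary conditions has an eigenvalue counting function asymptotic to a positive multiple of $\sqrt t$. Its eigenvalues are simple zeros of the Wronskian of the two solutions determined by the boundary conditions.
\item[(S3)] If the spectrum is discrete, changing the real separated condition at a regular endpoint produces a strictly interlacing spectrum. The resolvents of $T$ and $T_a\oplus T_b$ differ by rank one. Hence $T_a$ and $T_b$ have discrete spectra and $\kappa=\max\{\kappa_a,\kappa_b\}$.
\item[(S4)] In setting (F), the Friedrichs realizations on subintervals of $(c,b)$ are bounded below by $\mu_1>0$. The solutions $u,v$ are positive on $(c,b)$, and $u/v\to0$ at $b$.
\end{itemize}
If $y_1,y_2$ are principal at $b$ for the parameters $z_1,z_2$, Lagrange's identity reads
\begin{equation}\label{eq:lagr}
W(y_1,y_2)(x)=(z_2-z_1)\int_x^by_1y_2r\,dt.
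\end{equation}

The compact operator $K=T_b^{-1}$ has kernel $v(\min(t,t'))\,u(\max(t,t'))$. Put $\alpha=\beta=0$ in setting (G), and $\alpha=u/v$, $\beta=v/u$ in setting (F). In both settings the solutions
\[
u_x=u-\alpha(x)v,\qquad v_x=v-\beta(x)u
\]
satisfy
\[
\Gamma_xy=W(u_x,y)(x),\qquad \Gamma_x'y=W(y,v_x)(x),\qquad \Gamma_xv=\Gamma'_xu=1.
\]
Hence $K_x=T_x^{-1}$ and $K'_x=(T'_x)^{-1}$ exist, with kernels $v(\min)u_x(\max)$ and $v_x(\min)u(\max)$. If $\Pi_x$ and $\Pi_x'$ denote multiplication by the indicators of $(c,x)$ and $(x,b)$, then
\begin{equation}\label{eq:Kx}
K_x=\Pi_xK\Pi_x-\alpha(x)\langle\cdot,\Pi_xv\rangle\Pi_xv,\qquad
K'_x=\Pi'_xK\Pi'_x-\beta(x)\langle\cdot,\Pi'_xu\rangle\Pi'_xu.
\end{equation}
Truncating with the boundary condition of a square integrable solution, as in setting (G), is an idea of Stolz and Weidmann \cite{SW}.

\begin{lemma}\label{lem:trunc}
In either setting the following hold.

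\noindent $(i)$ The $j$th eigenvalue of $T_x$, or of $T_x'$, in order of modulus, has modulus at least $|\mu_j|$. In particular, $\kappa_b\ge\frac12$.

\noindent $(ii)$ As $x\uparrow b$, we have $\|K_x-K\|\to0$ and $\Lambda(x)\to\infty$, and $\alpha$, $\alpha V$, $\beta U$, $UV$ all tend to $0$.

\noindent $(iii)$ If $g$ is a normalized eigenfunction of $T_x'$ for an eigenvalue of modulus $\Lambda(x)$, then $\|Kg\|\ge1/\Lambda(x)$.
\end{lemma}

\begin{proof}
In setting (G), $K_x$ and $K'_x$ are compressions of $K$. In setting (F), \eqref{eq:Kx} and (S4) give $0\le K_x\le\Pi_xK\Pi_x$ and $0\le K'_x\le\Pi'_xK\Pi'_x$. In both cases their singular values are dominated by those of $K$, and $|\langle Kg,g\rangle|\ge|\langle K_x'g,g\rangle|$. Together with (S2), this proves $(i)$ and $(iii)$.

Since $K$ is compact and $\Pi_x'\to0$ strongly, $\|K\Pi_x'\|\to0$. Therefore $\Lambda(x)^{-1}=\|K_x'\|$ and $\omega(x)=\|\Pi_xK\Pi_x'\|$ tend to $0$, and $\Pi_xK\Pi_x\to K$ in norm. This proves $(ii)$ in setting (G).

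In setting (F), $K_x'\ge0$ implies $\beta U\le\|\Pi_x'K\Pi_x'\|\to0$. The function $\beta$ increases from $0$ to $\infty$, so integration by parts gives
\[
V(x)=-\int_c^x\beta^2\,dU\le2\int_c^x\beta U\,d\beta=o(\beta(x)).
\]
Thus $\|K_x-\Pi_xK\Pi_x\|=\alpha V\to0$.
\end{proof}

\begin{lemma}\label{lem:omega}
In setting \textup{(G)}, $\sigma_b=\limsup_{x\uparrow b}\ln N(x)/\ln\Lambda(x)$.
\end{lemma}

\begin{proof}
It suffices to show that, for each $\rho>0$, $\omega=O(N^{-1/\rho})$ if and only if $1/\Lambda=O(N^{-1/\rho})$.

The operator $K_x'$ is the sum of $f\mapsto u(t)\int_x^tvfr$ and its adjoint. By the weighted Hardy inequality \cite{Mu}, each summand has norm at most $2\sup_{t>x}\big(U(t)\int_x^tv^2r\big)^{1/2}$. Hence $1/\Lambda(x)\le4\sup_{t>x}\omega(t)$. Since $N$ increases, this gives one direction.

Conversely, choose $x'<x$ with $N(x')=N(x)/2$. We have $U(x)\int_{x'}^xv^2r=\|\Pi_xK'_{x'}\Pi'_x\|^2\le\Lambda(x')^{-2}$, so
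\[
\omega(x)^2\le\omega(x')^2e^{-N(x)/2}+\Lambda(x')^{-2}.
\]
As $\omega\le\|K\|$, the other direction follows.
\end{proof}

\section{Construction of the solutions and of the characteristic function}\label{sec:constr}

We assume Hypothesis~\ref{hyp:main} throughout and treat both settings together.

\subsection{Principal solutions}
Let $A$ be any real entire function with $A(0)=1$ whose zeros are the $\mu_j$, all simple. Put $\cM(R)=\ln\max_{|z|\le R}|A(z)|$. Jensen's formula gives
\begin{equation}\label{eq:jensen}
\int_0^R\frac{n(t)}t\,dt\le\cM(R),\qquad n(R)\le\cM(eR),\qquad \ln R=o(\cM(R)).
\end{equation}
We write $\cE(R)$ for any quantity whose modulus is at most $C\cM(CR)$ for large $R$. By \eqref{eq:jensen}, this covers constants, $\ln R$, $n(CR)$ and $\int_0^{CR}n(t)\,dt/t$. The maximum principle on the disc $|w-\mu_j|\le1$ shows that
\begin{equation}\label{eq:quot}
\Big|\frac{A(z)}{z-\mu_j}\Big|\le e^{\cM(R+2)},\qquad|z|\le R,\quad j\in\N.
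\end{equation}

\begin{lemma}\label{lem:phi}
The formula $\varphi(z)=A(z)(1-zK)^{-1}u$ defines an entire principal solution at $b$ with $\varphi(z,c)=A(z)$ and $\varphi(0)=u$. Put $B(z)=\varphi^{[1]}(z,c)$. Then
\begin{equation}\label{eq:phibound}
\|\varphi(z)\|+|B(z)|\le e^{\cE(R)},\qquad|z|\le R,
\end{equation}
and the norming constants are
\begin{equation}\label{eq:gamma}
\gamma_j:=\|\varphi(\mu_j)\|^{-2}=-\frac1{A'(\mu_j)B(\mu_j)}.
\end{equation}
Every entire principal solution equal to $1$ at $(0,c)$ arises in this way.
\end{lemma}

\begin{proof}
For $z\notin\spec T_b$, the function $\psi(z)=(1-zK)^{-1}u$ satisfies $\psi-u=zK\psi\in\dom T_b$. It is therefore the principal solution with $\psi(z,c)=1$, and
\begin{equation}\label{eq:m}
\psi^{[1]}(z,c)=u^{[1]}(c)+z\langle(1-zK)^{-1}u,u\rangle.
\end{equation}
Since $(1-zK)^{-1}=1+z(T_b-z)^{-1}$, multiplication by $A$ removes the poles, and \eqref{eq:quot} gives \eqref{eq:phibound}.

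Let $e_j$ be a real normalized eigenfunction for $\mu_j$. By \eqref{eq:lagr}, $\mu_j\langle u,e_j\rangle=e_j^{[1]}(c)\ne0$. Hence $\varphi(\mu_j)=-\mu_jA'(\mu_j)\langle u,e_j\rangle e_j\ne0$. Also, \eqref{eq:lagr} gives $A(z)B(\mu_j)=(\mu_j-z)\langle\varphi(z),\varphi(\mu_j)\rangle$, which implies \eqref{eq:gamma}.

Any other entire principal solution is $\varphi$ times a zero-free real entire function, which can be absorbed into $A$.
\end{proof}

In particular, $\cM(R)\le\cM_\varphi(R)\le\cE(R)$. If $\kappa_b<\infty$ and $A$ is the canonical product in \eqref{eq:AQ}, then $\varphi$ has order $\kappa_b$ by Borel's theorem \cite[Lect.~4]{Le}.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $A$ be as in \eqref{eq:AQ}, and put $D_x(z)=\Gamma_xs(z)$. By (S1), (S2) and Hadamard's theorem, $D_x(z)=\prod_{\lambda\in\spec T_x}(1-z/\lambda)$, and the series for $Q(\cdot,x)$ converges locally uniformly. Thus
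\[
e^{Q(z,x)}D_x(z)=\prod_{\lambda\in\spec T_x}E\Big(\frac z\lambda,\gen(|\lambda|)\Big).
\]
Since $K_x\to K$ in norm, the eigenvalues of $T_x$ in any bounded interval with endpoints outside $\spec T_b$ converge to those of $T_b$. Moreover, $|1-E(w,k)|\le|w|^{k+1}$ for $|w|\le1$, and $(R/t)^{\gen(t)+1}$ is nonincreasing for $t\ge R$. Lemma~\ref{lem:trunc}$(i)$ therefore makes the tails of the product uniformly close to $1$. Hence
\begin{equation}\label{eq:det}
e^{Q(z,x)}D_x(z)\to A(z)\quad\text{locally uniformly on }\C.
\end{equation}

Let $\eta_x(z)$ be the solution of $\tau y=zy$ that has the same Cauchy data at $x$ as $u_x$. Then $\Gamma_xy=W(\eta_x(z),y)$ for all solutions $y$ of this equation, and so $\eta_x(z,c)=D_x(z)$.

Let $z$ range over a compact subset of $\C\setminus\spec T_b$, and let $x$ be near $b$. Then $(1-zK_x)^{-1}\to(1-zK)^{-1}$ uniformly in norm. As in Lemma~\ref{lem:phi}, we have $\eta_x/D_x=(1-zK_x)^{-1}\Pi_xu_x$ on $(c,x)$, and
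\[
\frac{\eta_x^{[1]}(z,c)}{D_x(z)}=u^{[1]}(c)-\alpha(x)+z\langle(1-zK_x)^{-1}\Pi_xu_x,\Pi_xu_x\rangle.
\]
By Lemma~\ref{lem:trunc}$(ii)$, $\alpha\to0$ and $\Pi_xu_x\to u$ in norm. The right-hand side therefore converges to \eqref{eq:m}. With \eqref{eq:det}, this shows that the Cauchy data of $e^Q\eta_x$ at $c$ converge to those of $\varphi$, locally uniformly off $\spec T_b$. By the maximum principle they do so on all of $\C$. This proves the first limit in \eqref{eq:asym}.

For the second limit keep $z$ as above, and put $\hat s=s/D_x$ and $\hat\varphi=\varphi/\Gamma_x'\varphi$. The last denominator is nonzero once $\Lambda(x)>|z|$. Then
\[
\hat s=v+zK_x\hat s\ \text{ on }(c,x),\qquad \hat\varphi=u+zK_x'\hat\varphi\ \text{ on }(x,b).
\]
Consequently $\|\Pi_x\hat s\|=O(V^{1/2})$ and $\|\Pi'_x\hat\varphi\|=O(U^{1/2})$. The Cauchy data of $\hat s$ and $\hat\varphi$ at $x$ are those of $v+\xi u_x$ and $u+\xi'v_x$, where
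\[
\xi=z\int_c^xv\hat sr\,dt=O(V),\qquad\xi'=z\int_x^bu\hat\varphi r\,dt=O(U).
\]
Since $W(\varphi,s)=A$ and $\alpha\beta\in\{0,1\}$, Lemma~\ref{lem:trunc}$(ii)$ yields
\[
\frac{A(z)}{D_x(z)\,\Gamma'_x\varphi(z)}=W(\hat\varphi,\hat s)=1-\alpha\xi-\beta\xi'-(1-\alpha\beta)\xi\xi'\to1.
\]
Now \eqref{eq:det} and the maximum principle finish the proof.
\end{proof}

\subsection{Growth of the norming constants}
We return to a general $A$ and define
\[
\Sigma(R)=\sum_{|\mu_j|\le R}\gamma_j,\qquad L(R)=\sup\{N(x):\Lambda(x)\le R\},
\]
with $\sup\emptyset=0$. The function $L$ is finite because $\Lambda\to\infty$.

\begin{proposition}\label{prop:norming}
For every $\eps\in(0,1)$,
\begin{equation}\label{eq:norming}
(1-\eps)L((1-\eps)R)-\cE(R)\le\ln\Sigma(R)\le(1+\eps)L((1+\eps)R)+\cE(R),
\end{equation}
where the constants in $\cE$ may depend on $\eps$.
\end{proposition}

\begin{proof}
Fix $S\ge2$ such that $\vartheta=(S+1)/(S-1)\le1+\eps$. Then $1/\vartheta\ge1-\eps$. Let $g$ be the restriction to $(x,b)$ of a real principal solution with real parameter $\lambda$, normalized by $\|g\|=1$. Consider the entire function
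\[
f(z)=\int_x^b\varphi(z)gr\,dt=\frac{W(\varphi(z),g)(x)}{\lambda-z}.
\]
It has three properties.

First, by \eqref{eq:phibound}, $\ln|f(z)|\le\cE(R)$ for $|z|\le SR$, uniformly in $x$ and $g$.

Second, expanding $g$ in eigenfunctions of $T_b$ gives
\begin{equation}\label{eq:parseval}
\sum_j\gamma_jf(\mu_j)^2=1,\qquad\sum_j\frac{\gamma_jf(\mu_j)^2}{\mu_j^2}=\|Kg\|^2.
\end{equation}

Third, the zeros of $f$ are the eigenvalues $\lambda'\ne\lambda$ of the problem on $(x,b)$ with boundary condition $W(y,g)(x)=0$, and they are simple. Indeed, $f(\lambda)\ne0$ because $\varphi(\lambda)$ is a nonzero multiple of $g$ on $(x,b)$. At another eigenvalue $\lambda'$, the Cauchy data of $g$ and $\varphi(\lambda')$ at $x$ are proportional. By \eqref{eq:lagr}, $(\lambda-z)f(z)$ is then a nonzero multiple of $(\lambda'-z)\int_x^b\varphi(z)\varphi(\lambda')r\,dt$, and this integral is positive at $z=\lambda'$.

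Let $n_f(t)$ be the number of zeros of $f$ in $|z|\le t$.

\emph{Upper bound.} Choose $x$ with $N(x)=L((1+\eps)R)+1$, so that $\Lambda(x)>(1+\eps)R$. Take $g=\Pi_x'u/\sqrt{U(x)}$. Then $\lambda=0$ and
\[
f(0)^2=U(x)=U(c)e^{-N(x)}.
\]
The condition $W(y,u)(x)=0$ differs from that of $T_x'$. By (S3), the set consisting of $0$ and the zeros of $f$ therefore interlaces with $\spec T'_x$. So if $f$ has $k$ zeros in $(0,t]$, then $T_x'$ has at least $k$ eigenvalues in $(0,t)$, and likewise on the negative axis. It follows that $f$ has no zeros in $|z|\le(1+\eps)R$. Also $n_f\le n$, by Lemma~\ref{lem:trunc}$(i)$.

Now apply \eqref{eq:harlow}. For $|z|\le R$, each term of the sum there is at least $\ln(\eps/(2S))$, and there are at most $n(SR)$ terms. Hence
\[
\ln f(\mu_j)^2\ge-\vartheta N(x)-\cE(R),\qquad|\mu_j|\le R.
\]
The first identity in \eqref{eq:parseval} gives $\ln\Sigma(R)\le\vartheta N(x)+\cE(R)$, as required.

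\emph{Lower bound.} Take any $x$ with $\Lambda(x)\le(1-\eps)R$, and let $g$ be a real eigenfunction as in Lemma~\ref{lem:trunc}$(iii)$. The zeros of $f$ are now the other eigenvalues of $T_x'$. Thus $f(0)\ne0$ and $n_f\le n$. The Cauchy--Schwarz inequality gives $f(0)^2\le U(x)$. By \eqref{eq:harup},
\[
\ln f(\mu_j)^2\le-N(x)/\vartheta+\cE(R),\qquad|\mu_j|\le R.
\]
Splitting the second sum in \eqref{eq:parseval} at $|\mu_j|=R$, and using the first, we obtain
\[
\frac1{(1-\eps)^2R^2}\le\|Kg\|^2\le\frac1{R^2}+\frac{\Sigma(R)}{\mu_1^2}\,e^{-N(x)/\vartheta+\cE(R)}.
\]
Therefore $\ln\Sigma(R)\ge N(x)/\vartheta-\cE(R)$. Taking the supremum over $x$ completes the proof.
\end{proof}

\subsection{Nonprincipal solutions of least growth}
The meromorphic solution $s/A$ has Wronskian $W(\varphi,s/A)=1$. Since $\varphi(\mu_j)=B(\mu_j)s(\mu_j)$, \eqref{eq:gamma} shows that its residue at $\mu_j$ is $-\gamma_j\varphi(\mu_j)$. We remove these poles with a Mittag-Leffler series. Fix $\nu>0$ and set
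\begin{equation}\label{eq:theta}
\theta_b(z,x)=\frac{s(z,x)}{A(z)}+\varphi(z,x)\sum_{j=1}^\infty\frac{\gamma_j}{z-\mu_j}\Big(\frac z{\mu_j}\Big)^{k_j},\qquad k_j=j+\lceil\nu\ln^+\gamma_j\rceil.
\end{equation}
Its growth is controlled by
\[
\Phi(R)=\sup_j\ \nu\,(\ln^+\gamma_j)\,\ln^+\frac{e^{1/\nu}R}{|\mu_j|},
\]
where only finitely many terms are nonzero.

\begin{proposition}\label{prop:theta}
Formula \eqref{eq:theta} defines an entire solution with $W(\varphi,\theta_b)=1$. For every $\eps\in(0,1)$,
\begin{equation}\label{eq:thetaup}
\cM_{\theta_b}(R)\le\Phi((1+\eps)R)+\cE(R).
\end{equation}
Conversely, every entire solution $\theta$ with $W(\varphi,\theta)=1$ satisfies
\begin{equation}\label{eq:thetalow}
\ln\Sigma(R)\le\cM_\theta((1+\eps)R)+\cE(R).
\end{equation}
\end{proposition}

\begin{proof}
Write $k_j=j+\nu\ln^+\gamma_j+\delta_j$ with $0\le\delta_j<1$. The definition of $\Phi$ gives $\gamma_j(R/|\mu_j|)^{\nu\ln^+\gamma_j}\le e^{\Phi(R)}$. By \eqref{eq:jensen},
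\[
\Big(\frac{2R}{|\mu_j|}\Big)^j\le\prod_{i\le j}\frac{2R}{|\mu_i|}\le\prod_{|\mu_i|\le2R}\frac{2R}{|\mu_i|}\le e^{\cM(2R)}.
\]
Hence
\[
\gamma_j\Big(\frac R{|\mu_j|}\Big)^{k_j}\le2^{-j}\Big(1+\frac R{|\mu_1|}\Big)e^{\Phi(R)+\cM(2R)}.
\]
The series therefore converges locally uniformly off $\spec T_b$. The poles in \eqref{eq:theta} cancel, and the Wronskian is $1$. Since $s(z,c)=0$, \eqref{eq:quot} gives
\[
\ln|\theta_b(z,c)|\le\Phi(R)+\cE(R),\qquad|z|\le R.
\]

By Lemma~\ref{lem:harnack}$(ii)$ and \eqref{eq:jensen}, there is a $t\in[R,(1+\eps)R]$ with $\ln|A|\ge-\cE(R)$ on $|z|=t$. On this circle we estimate
\[
\theta_b^{[1]}(z,c)=\frac{1+B(z)\theta_b(z,c)}{A(z)}
\]
using \eqref{eq:phibound}. The maximum principle then gives \eqref{eq:thetaup}.

If $W(\varphi,\theta)=1$, then $\theta(\mu_j,c)=-1/B(\mu_j)$. By \eqref{eq:gamma}, $\theta(\cdot,c)/A$ has residue $\gamma_j$ at $\mu_j$. All these residues are positive, so on the same circle
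\[
\Sigma(R)\le\Sigma(t)=\frac1{2\pi i}\oint_{|z|=t}\frac{\theta(z,c)}{A(z)}\,dz\le t\,e^{\cM_\theta(t)+\cE(R)}.
\]
This is \eqref{eq:thetalow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:phi}, we may take $\varphi=\varphi_b$ and $A=\varphi_b(\cdot,c)$. We have $N(x)\le L(\Lambda(x))$, and $\Lambda(x)\to\infty$ as $x\uparrow b$. From this and the definition of $L$, condition (c) is equivalent to $L(R)=O(h(CR))$ for some $C$. Likewise,
\[
\mathfrak t:=\limsup_{x\uparrow b}\frac{N(x)}{\Lambda(x)^\rho}=\limsup_{R\to\infty}\frac{L(R)}{R^\rho}.
\]

$(i)$ Here $\cE(R)=O(h(CR))$. Clearly (b) implies (a), and (a) implies (c) by \eqref{eq:norming} and \eqref{eq:thetalow}. Assume (c). Since $\gamma_j\le\Sigma(|\mu_j|)$, \eqref{eq:norming} gives $\ln^+\gamma_j\le Ch(C|\mu_j|)$ for all $j$, where we may take $C|\mu_1|\ge1$. As $h$ is nondecreasing,
\[
\Phi(R)\le C\nu\int_{|\mu_1|}^{e^{1/\nu}R}\frac{h(Ct)}t\,dt=O\big(h(Ce^{1/\nu}R)\big).
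\]
Now \eqref{eq:thetaup} gives (b).

$(ii)$ Here $\cE(R)=o(R^\rho)$. Letting $\eps\downarrow0$ in \eqref{eq:norming} shows that $\limsup_{R\to\infty}R^{-\rho}\ln\Sigma(R)=\mathfrak t$. By \eqref{eq:thetalow}, every $\theta$ with $W(\varphi,\theta)=1$ has type at least $\mathfrak t$.

Suppose $\mathfrak t<\mathfrak t'<\infty$ and $\nu=\rho$. Then $\ln^+\gamma_j\le\mathfrak t'|\mu_j|^\rho$ for all but finitely many $j$. Since $\rho\ln^+(e^{1/\rho}y)\le y^\rho$ for $y>0$, we get $\Phi(R)\le\mathfrak t'R^\rho+O(\ln R)$. By \eqref{eq:thetaup}, the type of $\theta_b$ is at most $\mathfrak t$.
\end{proof}

\subsection{The characteristic function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the canonical product in \eqref{eq:AQ}, so that $\varphi_b=\varphi$ has order $\kappa_b$. Let $\theta_b$ be given by \eqref{eq:theta} with any fixed $\nu$. Let $\varphi_a$ be the analogue of $\varphi_b$ at $a$. None of these solutions depends on the choice of setting.

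$(i)$ In either setting, put $\sigma_*=\limsup_{x\uparrow b}\ln N(x)/\ln\Lambda(x)$. Theorem~\ref{thm:growth}$(i)$ with $h(R)=R^\rho$ shows that $\theta_b$ has order at most $\rho$ for each $\rho>\max\{\kappa_b,\sigma_*\}$.

Conversely, let $\theta$ be an entire nonprincipal solution of finite order $\rho$. The Wronskian $W(\varphi_b,\theta)$ is real and zero-free on $\R$, so its values $-B(\mu_j)\theta(\mu_j,c)$ all have the same sign. By \eqref{eq:gamma}, so do the numbers $\theta(\mu_j,c)A'(\mu_j)$. Hence $\theta(\cdot,c)$ changes sign between any two neighboring eigenvalues, and $\rho\ge\kappa_b$.

The Wronskian is thus a zero-free entire function of order at most $\rho$. It equals $\pm e^P$ for a real polynomial $P$ of degree at most $\rho$. Dividing $\theta$ by it gives a solution of order at most $\rho$ with Wronskian $1$. Theorem~\ref{thm:growth}$(i)$ with $h(R)=R^{\rho+\eps}$ now yields $\sigma_*\le\rho$.

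So the least order equals $\max\{\kappa_b,\sigma_*\}$ in either setting, and $\theta_b$ attains it. In setting (G) this number is $\rho_b$, by Lemma~\ref{lem:omega}. This proves $(i)$, and also that
\begin{equation}\label{eq:rhostar}
\rho_b=\max\{\kappa_b,\sigma_*\}\quad\text{in either setting.}
\end{equation}

$(ii)$ By Theorem~\ref{thm:asym}, $e^{Q(z,x)}\Gamma_x\theta_b(z)\to1$. Since $Q(\cdot,x)$ is a polynomial of degree at most $\gen_b$, we have $\sum_jQ(z_j,x)=\sum_jQ(w_j,x)$, and the claim follows.

$(iii)$ By Theorem~\ref{thm:asym}, the limit exists and equals $F(z)=W(\varphi_b(z),\varphi_a(z))$. This function is entire of order at most $\max\{\kappa_a,\kappa_b\}=\kappa$, and it vanishes exactly on $\spec T$. At an eigenvalue $\lambda$, \eqref{eq:lagr} and its analogue at $a$ give
\[
F'(\lambda)=-\int_a^b\varphi_a(\lambda)\varphi_b(\lambda)r\,dt\ne0.
\]
The zeros are therefore simple, as are the eigenvalues, and the order is exactly $\kappa$.
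\end{proof}

\begin{remark}
In the lower bound, the reality of $\theta$ was needed only to show $\rho\ge\kappa_b$. If $\sigma_b>\kappa_b$, the bound $\rho\ge\rho_b$ holds for complex-valued nonprincipal solutions too. Note also that the least order is attained. Hence the order $\kappa+\eps$ obtained in \cite[Sect.~3]{ET} can be replaced by $\kappa$.
\end{remark}

\section{Further applications}\label{sec:appl}

\subsection{Semibounded problems}

\begin{proof}[Proof of \eqref{eq:rhoF}]
We work in setting (F) and show that $\kappa_b\le\max\{\frac12,\sigma_*\}$. If $\kappa_b<\infty$, then \eqref{eq:rhoF} follows from this, \eqref{eq:rhostar} and $\kappa_b\ge\frac12$. If $\kappa_b=\infty$, it shows that both sides of \eqref{eq:rhoF} are infinite.

Let $\max\{\frac12,\sigma_*\}<\rho<\infty$. Define $x_k$ by $N(x_k)=k$ for $k\in\N_0$, and put $\Lambda_k=\lambda_1(x_k,b)$. Then $\Lambda_k\ge C^{-1}(k+1)^{1/\rho}$. Set
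\[
d_k=\beta(x_{k+1})-\beta(x_k)=\int_{x_k}^{x_{k+1}}\frac{dt}{pu^2}.
\]
The kernel of $K'_{x_k}$ is $u(t)u(t')[\beta(\min(t,t'))-\beta(x_k)]$, where $K'_{c}=K$. Testing with $\Pi'_{x_{k+1}}u$ gives $d_kU(x_{k+1})\le1/\Lambda_k$, that is, $d_kU(x_k)\le e/\Lambda_k$.

For $\lambda>0$, the function $w=s(\lambda)/u$ solves $-(pu^2w')'=\lambda u^2rw$. On an interval $J$ between two consecutive zeros of $w$, we have Lyapunov's estimate
\[
\max_Jw^2\le\int_J\frac{dt}{pu^2}\int_Jpu^2w'^2\,dt\le\lambda\int_J\frac{dt}{pu^2}\int_Ju^2r\,dt\cdot\max_Jw^2.
\]
Cancel $\max_Jw^2$, take square roots, and sum over the intervals $J\subseteq[x_k,x_{k+1}]$ using the Cauchy--Schwarz inequality. This shows that $s(\lambda)$ has at most $1+(e\lambda/\Lambda_k)^{1/2}$ zeros in $[x_k,x_{k+1}]$. If $\Lambda_k>\lambda$, then it has at most one zero in $[x_k,b)$.

By Sturm's theorem for $T_x$ and Lemma~\ref{lem:trunc}$(ii)$, the number of eigenvalues of $T_b$ below $\lambda$ is at most the number of zeros of $s(\lambda)$ in $(c,b)$. It is therefore at most
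\[
1+\sum_{k+1\le(C\lambda)^\rho}\Big(1+C\lambda^{1/2}(k+1)^{-1/(2\rho)}\Big)=O(\lambda^\rho),
\]
where we used $\rho>\frac12$. Thus $\kappa_b\le\rho$.
\end{proof}

\subsection{Schr\"odinger operators}
We express $u$ through the diagonal of a Green function, following Davies and Harrell \cite{DH}, and compare that diagonal with $d$, as in \cite{CS}. The short arguments are included.

\begin{proof}[Proof of \eqref{eq:rhoS}]
Take $c=0$; we are in setting (F). A tent function supported on $[x,x+d(x)]$ has Rayleigh quotient at most $15/d(x)^2$. Hence
\begin{equation}\label{eq:tent}
\lambda_1(x,\infty)\le15\,q^*(x).
\end{equation}
In particular, $d\to0$ at infinity.

Let $w$ be the solution of $w''=qw$ that is a multiple of $e^x$ for $x\le0$ and satisfies $W(u,w)=1$. On $[0,\infty)$ both $u$ and $w$ are positive and convex, with $u'\le0\le w'$. For $G=uw$, the Dirichlet principle gives
\[
\frac1{G(x)}=\frac{w'(x)}{w(x)}-\frac{u'(x)}{u(x)}=\inf_f\int_\R(f'^2+qf^2)\,dt,
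\]
where $f\in H^1(\R)$ is real, compactly supported, and satisfies $f(x)=1$.

A tent function on $J=[x-d(x),x+d(x)]$ shows that $1/G\le3/d$. For any admissible $f$ and $t\in J$ we have $1\le2f(t)^2+2d(x)\int_Jf'^2$. Integrating against $q(t)\,dt$ over $J$ gives $1/G\ge1/(2d)$. So
\[
d/3\le G\le2d.
\]

Put $H(x)=\int_0^xdt/G$. Then $u^2=CGe^{-H}$, and therefore $U(x)=C\int_x^\infty G^2e^{-H}\,dH$. The function $G$ is bounded. The signs of $u'$ and $w'$ give $|G'|\le1$, so $G\ge G(0)e^{-H}$. It follows that $H-C\le N\le3H+C$. Hence, as $x\to\infty$,
\begin{equation}\label{eq:NI}
N(x)\asymp I(x):=\int_0^x\sqrt{q^*}\,dt.
\end{equation}

A direct computation shows that $\sqrt G$ is a positive solution of $-y''+qy=y/(4G^2)$. This gives
\[
\lambda_1(x,\infty)\ge\inf_{t\ge x}\frac1{4G(t)^2}\ge\frac1{16}\inf_{t\ge x}q^*(t).
\]
Combine this with \eqref{eq:tent}, \eqref{eq:NI} and the monotonicity of $I$. For each $\rho>0$ we find that $N=O(\lambda_1(\cdot,\infty)^\rho)$ if and only if $I=O((q^*)^\rho)$. So \eqref{eq:rhoS} follows from \eqref{eq:rhoF}.
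\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Limit circle endpoints}
If $b$ is in the limit circle case, then $V$ is bounded and $\omega\le Ce^{-N/2}$. Thus $\sigma_b=0$ and $\rho_b=\kappa_b$, for every boundary condition and whether or not $b$ is oscillatory. For instance, Theorem~\ref{thm:main} applies in setting (G) to $-\frac{d^2}{dx^2}-x^3$ on $\R$, whose realizations are unbounded below.

\subsection{Almost monotone potentials}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}$(i)$]
Let $d_0$ be the function $d$ associated with $q_0$. It is nonincreasing, and $d_0/C_0\le d\le d_0$. Given $x$, put $\delta=d_0(x)/C_0$. Then $\delta\le d(t)$ for $0\le t\le x$, so $I(x)\le x/\delta$.

Each interval $[k\delta,(k+1)\delta]\subseteq[0,x]$ satisfies $\int q\le1/\delta$. Tent functions on these intervals give $n(15\delta^{-2})\ge\lfloor x/\delta\rfloor$. Since $\delta^{-2}\le C_0^2q^*(x)$,
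\[
I(x)\le1+n\big(15C_0^2\,q^*(x)\big).
\]
By \eqref{eq:rhoS}, $\rho_\infty\le\kappa_\infty$.
\end{proof}

\subsection{Wells separated by high barriers}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}$(ii)$]
Let $q_0(x)=(1+x)^{2/(2\kappa_0-1)}$ if $\kappa_0>\frac12$, and $q_0(x)=e^x$ if $\kappa_0=\frac12$. In both cases $q_0(x+1)\asymp q_0(x)$, and for each $\delta\ge0$,
\[
\int_0^xq_0^{1/2+\delta}\,dt\asymp q_0(x)^{\kappa_0+\delta},\qquad x\to\infty.
\]
Let $\chi$ be smooth and $4$-periodic, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,3]$. Put
\[
q=q_0+q_1\chi,\qquad q_1=\begin{cases}q_0^{1+2(\rho_0-\kappa_0)},&\rho_0<\infty,\\ e^{q_0},&\rho_0=\infty.\end{cases}
\]

By definition, $q^*(x)$ is twice the mean of $q$ over $[x-d(x),x+d(x)]$, and $d\to0$. Hence $q^*\ge q_0/C$ for large $x$, and $q^*\asymp q_0$ at the points $4k+\frac12$.

If $\rho_0<\infty$, then also $q^*\le Cq_1$, with $q^*\asymp q_1$ on the middle thirds of the intervals $[4k+2,4k+3]$. So $I\asymp q_0^{\rho_0}$, and \eqref{eq:rhoS} gives $\rho_\infty=\rho_0$. If $\rho_0=\infty$, the same intervals give $I(x)\ge C^{-1}e^{q_0(x-5)/2}$, and so $\rho_\infty=\infty$.

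For the potential $q_0$ alone, \eqref{eq:rhoS} gives $\kappa_\infty\le\rho_\infty=\kappa_0$. Since $q\ge q_0$, we have $\kappa_\infty\le\kappa_0$ for $q$ as well. Conversely, for large $\lambda$ there are at least $C^{-1}\lambda^{\kappa_0-1/2}$ intervals $[4k,4k+1]$ on which $q\le\lambda/2$. Each of them has at least $\lfloor\sqrt{\lambda/2}/\pi\rfloor$ Dirichlet eigenvalues not exceeding $\lambda$. Hence $n(\lambda)\ge C^{-1}\lambda^{\kappa_0}$, and $\kappa_\infty=\kappa_0$.
\end{proof}

The same argument applies to
\[
q(x)=x^2+e^x\max\{\sin x,0\},\qquad x>0.
\]
Here $\kappa_\infty=1$, as for the harmonic oscillator, yet every entire nonprincipal solution has infinite order. Taking $\kappa_0<1$ in Theorem~\ref{thm:pairs} shows that a trace class resolvent does not prevent this either.

\appendix

\section{A consequence of Harnack's inequality}\label{sec:app}

The following is a form of the classical argument behind minimum modulus estimates \cite[Lect.~11]{Le}.

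\begin{lemma}\label{lem:harnack}
Let $f$ be entire with $f(0)\ne0$. Let $\zeta$ run over its zeros, with multiplicity, and let $n_f$ be their counting function.

\noindent $(i)$ Let $S\ge2$ and $\vartheta=(S+1)/(S-1)$. Suppose that $m\ge0$ and $\ln|f|\le m$ on $|z|\le SR$. Then, for $|z|\le R$,
\begin{align}
\ln|f(z)|&\le\vartheta^{-1}\ln|f(0)|+m+\int_0^{SR}\frac{n_f(t)}t\,dt,\label{eq:harup}\\
\ln|f(z)|&\ge\vartheta\ln|f(0)|-\vartheta m+\sum_{|\zeta|<SR}\ln\frac{|z-\zeta|}{2SR}.\label{eq:harlow}
\end{align}

\noindent $(ii)$ If $f(0)=1$ and $\eps\in(0,1)$, then there is a $t\in[R,(1+\eps)R]$ with
\[
\min_{|z|=t}\ln|f(z)|\ge-3\max_{|z|\le4R}\ln|f(z)|-n_f(4R)\ln\frac{16e}\eps.
\]
\end{lemma}

\begin{proof}
$(i)$ Let
\[
\mathcal B(z)=\prod_{|\zeta|<SR}\frac{SR(z-\zeta)}{S^2R^2-\bar\zeta z}.
\]
The function $\mathcal H=m-\ln|f/\mathcal B|$ is harmonic and nonnegative in $|z|<SR$, and
\[
\mathcal H(0)=m-\ln|f(0)|-\int_0^{SR}\frac{n_f(t)}t\,dt.
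\]
Harnack's inequality gives $\vartheta^{-1}\mathcal H(0)\le\mathcal H(z)\le\vartheta\mathcal H(0)$ for $|z|\le R$. Each factor of $\mathcal B(z)$ has modulus between $|z-\zeta|/(2SR)$ and $1$. Both estimates now follow from $\ln|f|=m-\mathcal H+\ln|\mathcal B|$.

$(ii)$ Apply \eqref{eq:harlow} with $S=2$ and with $2R$ in place of $R$. On $|z|=t$ we have $|z-\zeta|\ge\big|t-|\zeta|\big|$. The mean of $\ln\big(\big|t-|\zeta|\big|/(8R)\big)$ over $t\in[R,(1+\eps)R]$ is at least $\ln(\eps/(16e))$. Summing over $\zeta$ shows that some $t$ satisfies the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} N.~Chernyavskaya and L.~Shuster, \emph{Estimates for Green's function of the Sturm--Liouville operator}, J. Differential Equations \textbf{111} (1994), 410--420.

\bibitem{DH} E.~B.~Davies and E.~M.~Harrell, \emph{Conformally flat Riemannian metrics, Schr\"odinger operators, and semiclassical approximation}, J. Differential Equations \textbf{66} (1987), 165--188.

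\bibitem{ET} J.~Eckhardt and G.~Teschl, \emph{Uniqueness results for one-dimensional Schr\"odinger operators with purely discrete spectra}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3923--3942.

\bibitem{FPS} G.~Fucci, M.~Piorkowski, and J.~Stanfill, \emph{Complex analytic theory of Sturm--Liouville operators with Schatten $p$-class resolvents}, arXiv:2604.10115.

\bibitem{GK} F.~Gesztesy and K.~Kirsten, \emph{On traces and modified Fredholm determinants for half-line Schr\"odinger operators with purely discrete spectra}, arXiv:1804.06887.

\bibitem{KST} A.~Kostenko, A.~Sakhnovich, and G.~Teschl, \emph{Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. \textbf{2012}, 1699--1747.

\bibitem{Le} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. \textbf{150}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Mu} B.~Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

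\bibitem{NZ} H.-D.~Niessen and A.~Zettl, \emph{Singular Sturm--Liouville problems: the Friedrichs extension and comparison of eigenvalues}, Proc. London Math. Soc. (3) \textbf{64} (1992), 545--578.

\bibitem{PS} M.~Piorkowski and J.~Stanfill, \emph{Finer limit circle/limit point classification for Sturm--Liouville operators}, arXiv:2407.04847.

\bibitem{RW} R.~Romanov and H.~Woracek, \emph{Canonical systems with discrete spectrum}, J. Funct. Anal. \textbf{278} (2020), 108318.

\bibitem{SW} G.~Stolz and J.~Weidmann, \emph{Approximation of isolated eigenvalues of ordinary differential operators}, J. Reine Angew. Math. \textbf{445} (1993), 31--44.

\bibitem{Ze} A.~Zettl, \emph{Sturm--Liouville Theory}, Math. Surveys Monogr. \textbf{121}, Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
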